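\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\AR}{A^{\mathrm{R}}}
\newcommand{\AI}{A^{\mathrm{I}}}
\newcommand{\LR}{\Lambda^{\mathrm{R}}}
\newcommand{\Hsa}{\mathcal{H}_{\mathrm{SA}}}
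\newcommand{\DL}{\mathrm{D}\Lambda}

\begin{document}

\title[A short proof for non-self-adjoint inclusions]{A short proof of the monotonicity method for non-self-adjoint inclusions in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garde, Johansson and Zacharopoulos characterized the outer shape of a non-self-adjoint anisotropic inclusion by nonlinear, linearized and extreme monotonicity tests. We give one short, self-contained proof for all three tests. Two elementary lemmas reduce both directions to pointwise matrix inequalities, and the required contrast drops to the value known for isotropic coefficients. We also prove the geometric step, previously only asserted, under a mild non-degeneracy condition. Two counterexamples show that some such condition has to be added to the original hypotheses for the nonlinear and linearized tests.
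\end{abstract}
\maketitle

\noindent Keywords: anisotropic Calder\'on problem, non-self-adjoint coefficients, monotonicity method.

\noindent 2020 Mathematics Subject Classification: 35R30, 35R05, 47H05.

\section{Introduction}

Let $\Lambda(A)$ be the local Neumann-to-Dirichlet (ND) map, on a boundary piece $\Gamma$, of the equation
\begin{equation*}
-\nabla\cdot(A\nabla u)=0 \text{ in } \Omega,
\end{equation*}
where the matrix-valued coefficient $A$ need not be self-adjoint. Given a background $A_0$ and the data $\Lambda(A_D)$, we want to decide whether a chosen set $C$ contains the inclusion $D=\supp(A_D-A_0)$. Garde, Johansson and Zacharopoulos \cite[theorems 3.4, 4.1 and 6.2]{GJZ26} do this by comparing the self-adjoint part $\LR(A_D)$ with two operators computed from $A_0$ and $C$. The purpose of this article is to give a simpler proof of their three theorems.

The proof has three steps.
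\begin{itemize}
\item The number $\inner{f,\LR(A_D)f}$ lies between two integrals of the form $\int_\Omega Q\nabla u\cdot\overline{\nabla u}\,\di x$, where $u$ solves any self-adjoint problem with current $f$ (Lemma~\ref{lem:var}).
\item Such an integral is negative for some $f$ if $Q\leq0$ on an open connected set attached to $\Gamma$, with strict inequality on a ball in that set (Lemma~\ref{lem:sign}).
\item Every test-operator is given, or suitably bounded, by an integral of the same form. So it only remains to compare matrices at a point.
\end{itemize}
The two lemmas are proved in full in less than a page. They replace the three results that \cite[section~7]{GJZ26} imports from \cite{GJZ25}. The four limiting arguments in \cite[sections 8 and 9]{GJZ26} become one matrix inequality for each sign of the contrast. For the extreme tests we need neither limits of truncated coefficients nor the reconstruction theorem for self-adjoint extreme inclusions, both of which are used in \cite[section~10]{GJZ26}.

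One point in the statements needs a correction. The converse proofs in \cite{GJZ26} begin by asserting that, if $D\not\subseteq C$, a certain open set joins $\Gamma$ to a definite part of $D$ while avoiding $C$. We call such a set a \emph{corridor}. For very irregular sets the printed hypotheses do not provide one, and Appendix~\ref{app} shows that \cite[theorems 3.4 and 4.1]{GJZ26} are false if read literally. We prove them whenever a corridor exists, which includes every case covered by the original argument. We then show that a corridor does exist under a non-degeneracy condition, Assumption~\ref{ass}(vi). The theorem on extreme tests needs no such addition.

\subsection{Relation to previous results}

The theorems and the test-operators are due to \cite{GJZ26}, which builds on the self-adjoint theory in \cite{GJZ25}. The monotonicity method originates in \cite{TR02}. Its exactness was shown in \cite{HU13} using the localized potentials of \cite{Geb08}, and extreme test-operators were introduced in \cite{CDGH20}.

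Our ingredients are classical in nature. Lemma~\ref{lem:var} is a form of the Dirichlet and Thomson principles; see \cite{CG94} for variational principles with complex coefficients. Its proof is the completion of squares in \cite[theorem~5.1]{GJZ25}, carried out for arbitrary trial fields. Lemma~\ref{lem:sign} is proved by the duality argument of Lax and Malgrange for Runge approximation \cite{Lax56,Mal56}. That Runge approximation yields localized potentials is known, see \cite[section~4.2]{HPS19}. Estimates that serve the same purpose as \eqref{eq:extbounds} are found in \cite{CDGH20,GJZ25}. What we contribute is the reduction of all the tests to these two lemmas, the weaker contrast condition, and the treatment of the geometry.

\subsection{Organization of the article}

Section~\ref{sec:forward} fixes the forward problem, and Sections~\ref{sec:nonlin}--\ref{sec:ext} state the results. The two lemmas are in Section~\ref{sec:tools}, and they are applied in Sections~\ref{sec:proof} and~\ref{sec:proofext}. Section~\ref{sec:geo} constructs corridors, and Appendix~\ref{app} contains the counterexamples.

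\subsection{Remarks on notation}

We write $(\cdot,\cdot)$ and $\inner{\cdot,\cdot}$ for the inner products of $L^2(\Omega)^d$ and $L^2(\Gamma)$, both linear in the first entry. For a bounded self-adjoint matrix field $Q$ we set
\begin{equation*}
Q[u]=(Q\nabla u,\nabla u).
\end{equation*}
Inequalities between self-adjoint matrices or operators refer to quadratic forms. For matrix fields they are meant almost everywhere, $Q>0$ means positive definite, and $\norm{Q}_2$ is the pointwise spectral norm. Supports are essential supports, closed in $\R^d$, and $\chi_C$ is the indicator function of $C$.

\section{The forward problem}\label{sec:forward}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain with $\R^d\setminus\Omega$ connected, and let $\Gamma\neq\emptyset$ be relatively open in $\partial\Omega$. We write $A=\AR+\I\AI$ with $\AR$ and $\AI$ self-adjoint. The class $\mathcal{H}$ consists of all $A\in L^\infty(\Omega)^{d\times d}$ with $\AR\geq cI$ for some $c>0$, and $\Hsa$ consists of its self-adjoint members. For $A\in\mathcal H$ we put
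\begin{equation*}
\widehat A=A(\AR)^{-1}A^*=\AR+\AI(\AR)^{-1}\AI .
\end{equation*}

Let $L^2_\diamond(\Gamma)$ and $H^1_\diamond(\Omega)$ be the subspaces of functions with zero mean on $\Gamma$. For $f\in L^2_\diamond(\Gamma)$, the Lax--Milgram lemma gives a unique $u=u_f^A\in H^1_\diamond(\Omega)$ with
\begin{equation}\label{eq:weak}
(A\nabla u,\nabla\psi)=\inner{f,\psi}\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
The ND map is $\Lambda(A)f=u|_\Gamma$, and its self-adjoint part satisfies
\begin{equation*}
\inner{f,\LR(A)f}=\re\inner{f,u}=\AR[u].
\end{equation*}
For $P\in\Hsa$ and a bounded self-adjoint $Q$, we define $\DL(P;Q)$ by $\inner{f,\DL(P;Q)f}=-Q[u_f^P]$.

We say that $P\in\Hsa$ satisfies the \emph{unique continuation principle} (UCP) if the following holds for each relatively open connected $U\subseteq\overline\Omega$. A solution of $\nabla\cdot(P\nabla u)=0$ in $U\cap\Omega$ is zero if it vanishes on a non-empty open set, or if its Cauchy data vanish on a non-empty open part of $U\cap\partial\Omega$. This is \cite[definition~3.2]{GJZ25} imposed on subdomains, which is how it is used in \cite{GJZ26} (see theorem~7.5 there).

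\section{The nonlinear test}\label{sec:nonlin}

Fix $A_0,A_D\in\mathcal H$, and put $D=\supp(A_D-A_0)$ and $M=\supp\AI_0$. The \emph{outer shape} $D^\bullet$ is the complement of the unbounded component of $\R^d\setminus D$. The class $\mathcal A$ of admissible test-inclusions consists of the compact sets $C\subset\Omega$ that are closures of open sets, have $\R^d\setminus C$ connected, and satisfy $\partial C\cap M=\emptyset$.

With $\alpha,\beta$ as in Assumption~\ref{ass}(i) below, we measure the contrast by
\begin{equation*}
\Theta^+=\AR_D-\AR_0-\tfrac{\beta}{\alpha^2}\norm{\AI_0}_2^2\,I
\qquad\text{and}\qquad
\Theta^-=\AR_0-\AR_D-\tfrac{1}{\alpha}\norm{\AI_D}_2^2\,I .
\end{equation*}
Both fields vanish outside $D\cup M$.

\begin{definition}
A set is \emph{positive} if $\Theta^+\geq0$ on it and $\Theta^+>0$ on some open ball contained in it. \emph{Negative} sets are defined in the same way using $\Theta^-$.
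\begin{itemize}
\item A \emph{patch} is a positive or negative, connected, relatively open subset of $D^\bullet$ that meets~$\partial D^\bullet$.
\item A \emph{corridor} is a positive or negative, connected, relatively open subset of $\overline\Omega$ that meets $\Gamma$.
\end{itemize}
We let $Z$ be the set of points of $\partial D^\bullet$ that lie in $\overline{M\setminus D^\bullet}$ or lie in no patch.
\end{definition}

\begin{assumption}\label{ass}\
\begin{enumerate}[\rm(i)]
\item Constants $0<\alpha\leq\beta$ and $\eta\geq0$ are given such that $\alpha I\leq\AR\leq\beta I$ and $\norm{\AI}_2\leq\eta$ for both $A=A_0$ and $A=A_D$.
\item $D$ is a compact subset of $\Omega$ and is the closure of its interior.
\item The boundary of some component $S$ of $\Omega\setminus(D\cup M)$ contains both $\partial D^\bullet$ and a non-empty open part of $\Gamma$.
\item Every neighbourhood of every point of $\partial D^\bullet$ contains a patch.
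\item $\AR_0$ satisfies the UCP.
\item (Non-degeneracy.) $\Gamma\cap\partial S\not\subseteq M$, and $G\setminus Z$ is connected for every connected open $G\subseteq\R^d$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem}\
\begin{enumerate}[\rm(a)]
\item Parts (i)--(v) follow from \cite[assumption~3.2]{GJZ26}. There (iv) is required with suprema over the patch in place of the pointwise norms, with uniform definiteness on the ball, and with the larger constant $\beta^2/\alpha^3$ in place of $\beta/\alpha^2$. The set $U$ whose existence is asserted in \cite[sections~8 and~9]{GJZ26} is a corridor disjoint from $C$.
\item The condition on $Z$ holds when $Z=\emptyset$, however rough $\partial D^\bullet$ is. Given (iv), it also holds when $\partial D^\bullet$ is locally a continuous graph and misses $\overline{M\setminus D^\bullet}$; see the end of Section~\ref{sec:geo}.
\item By Appendix~\ref{app}, neither half of (vi) can be deleted. We do not know whether (vi) is needed when $M=\emptyset$.
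\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:geo}
Under Assumption~\ref{ass}, if $C\in\mathcal A$ and $D\not\subseteq C$, then some corridor is disjoint from~$C$.
\end{proposition}

This purely topological fact is proved in Section~\ref{sec:geo}. For a measurable $C\subseteq\overline\Omega$, set
\begin{equation*}
\gamma=\beta+\tfrac{\eta^2}{\alpha}\qquad\text{and}\qquad L=\chi_{M\setminus C}\,\AI_0(\AR_0)^{-1}\AI_0 .
\end{equation*}
Let $A_C^-$ and $A_C^+$ equal $\alpha I$ and $\gamma I$ in $C$, respectively, and let both equal $\AR_0$ in $\Omega\setminus C$. The nonlinear test of \cite{GJZ26} is
\begin{equation}\label{eq:nonlin}
\Lambda(A_C^-)\geq\LR(A_D)\geq\Lambda(A_C^+)+\DL(A_C^+;L).
\end{equation}

\begin{theorem}\label{thm:nonlin}
Suppose that Assumption~\ref{ass}(i) holds, and let $C\subseteq\overline\Omega$ be measurable.
\begin{enumerate}[\rm(1)]
\item If $D\subseteq C$, then \eqref{eq:nonlin} holds.
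\item If $\AR_0$ satisfies the UCP and some corridor is disjoint from $C$, then \eqref{eq:nonlin} fails. A negative corridor violates the first inequality, and a positive corridor violates the second.
\item If all of Assumption~\ref{ass} holds and $C\in\mathcal A$, then \eqref{eq:nonlin} is equivalent to $D\subseteq C$.
\end{enumerate}
\end{theorem}

\section{The linearized test}

The linearized test of \cite{GJZ26} is
\begin{equation}\label{eq:lin}
\DL\bigl(\AR_0;\chi_C(\AR_0-\tfrac{\beta^2}{\alpha}I)\bigr)\geq\LR(A_D)-\Lambda(\AR_0)\geq\DL\bigl(\AR_0;\chi_C(\gamma I-\AR_0)+L\bigr).
\end{equation}

\begin{theorem}\label{thm:lin}
Theorem~\ref{thm:nonlin} remains true with \eqref{eq:lin} in place of \eqref{eq:nonlin}.
\end{theorem}

Both theorems are proved together in Section~\ref{sec:proof}.

\section{The extreme test}\label{sec:ext}

Here $A_0\in\Hsa$, and $C\in\mathcal A$ has Lipschitz boundary. The \emph{insulating potential} $v_0$ solves \eqref{eq:weak} for $A_0$ with $\Omega$ replaced by $\Omega\setminus C$. The \emph{conducting potential} $v_\infty$ solves \eqref{eq:weak} for $A_0$ with the solution and the test functions restricted to functions whose gradient vanishes in $C$. The corresponding ND maps are $\Lambda_C^\emptyset f=v_0|_\Gamma$ and $\Lambda_\emptyset^Cf=v_\infty|_\Gamma$.

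\begin{assumption}\label{ass:ext}
The boundary $\partial D^\bullet$ is Lipschitz, and $\AI_D=0$ in a neighbourhood of it. Parts (ii), (iv) and (v) of Assumption~\ref{ass} hold, where now $\Theta^\pm=\pm(\AR_D-A_0)$ near $\partial D^\bullet$.
\end{assumption}

These hypotheses follow from \cite[assumption~6.1]{GJZ26}.

\begin{theorem}\label{thm:ext}
If $D\subseteq C$, then
\begin{equation}\label{eq:ext}
\Lambda_C^\emptyset\geq\LR(A_D)\geq\Lambda_\emptyset^C .
\end{equation}
Conversely, under Assumption~\ref{ass:ext}, \eqref{eq:ext} implies $D\subseteq C$.
\end{theorem}

\section{Two tools}\label{sec:tools}

From now on we abbreviate
\begin{equation*}
R=\AR_D\qquad\text{and}\qquad e(f)=\inner{f,\LR(A_D)f}.
\end{equation*}

\begin{lemma}\label{lem:var}
Let $v\in H^1(\Omega)$, and let $J\in L^2(\Omega)^d$ satisfy $(J,\nabla\psi)=\inner{f,\psi}$ for all $\psi\in H^1(\Omega)$. Then
\begin{equation*}
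2\re\inner{f,v}-\widehat A_D[v]\leq e(f)\leq(R^{-1}J,J).
\end{equation*}
In particular, for every $P\in\Hsa$,
\begin{equation}\label{eq:sandwich}
(2P-\widehat A_D)[u_f^P]\leq e(f)\leq(PR^{-1}P)[u_f^P].
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u_f^{A_D}$, so that $e(f)=R[w]=\re\inner{f,w}$. Every $F\in L^2(\Omega)^d$ satisfies
\begin{equation*}
2\re(F,\nabla w)\leq R[w]+(R^{-1}F,F).
\end{equation*}
For $F=A_D^*\nabla v$ the left side is $2\re\inner{f,v}$ by \eqref{eq:weak}, which gives the lower bound. For $F=J$ the left side is $2e(f)$, which gives the upper bound. To get \eqref{eq:sandwich}, take $v=u_f^P$ and $J=P\nabla u_f^P$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $U\subseteq\overline\Omega$ be relatively open and connected, with $U\cap\Gamma\neq\emptyset$. Let $P\in\Hsa$ agree in $U$ with a coefficient satisfying the UCP. Let $Q$ be bounded and self-adjoint, with $Q\leq0$ in $U$ and $Q<0$ in an open ball $B\subset U$. Then $Q[u_f^P]<0$ for some $f\in L^2_\diamond(\Gamma)$.
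\end{lemma}

\begin{proof}
Write $u_f=u_f^P$. Shrink $B$ so that $\overline B\subset U\cap\Omega$; then $U\setminus\overline B$ is connected, as $d\geq2$. Let $v=u_g$ for some $g$ that is not zero on $U\cap\Gamma$. By the UCP, $v$ is not constant in $B$, so $\int_BQ\nabla v\cdot\overline{\nabla v}\,\di x<0$.

Put $Y=B\cup(\Omega\setminus U)$. It suffices to show that $\chi_B\nabla v$ lies in the closure of the subspace $\{\nabla u_f|_Y\mid f\in L^2_\diamond(\Gamma)\}$ of $L^2(Y)^d$. Indeed, then $\int_YQ\nabla u_f\cdot\overline{\nabla u_f}\,\di x<0$ for some $f$, while $Q\leq0$ in $\Omega\setminus Y$.

So let $F\in L^2(Y)^d$ be orthogonal to this subspace. Extend $F$ by zero, and let $w\in H^1_\diamond(\Omega)$ solve
\begin{equation*}
(P\nabla w,\nabla\psi)=(F,\nabla\psi)\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation*}
Taking $\psi=u_f$ gives $\inner{w,f}=0$ for all $f\in L^2_\diamond(\Gamma)$, so $w|_\Gamma=0$. Thus $w$ solves the homogeneous equation in $U\setminus\overline B$ with zero Cauchy data on $U\cap\Gamma$, and the UCP gives $w=0$ in $U\setminus\overline B$. If $\phi\in C_c^\infty(U\cap\Omega)$ equals $1$ near $\overline B$, it follows that
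\begin{equation*}
(F,\chi_B\nabla v)=(F,\nabla(\phi v))=(P\nabla w,\nabla(\phi v))=(P\nabla(\phi w),\nabla v)=\inner{\phi w,g}=0.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorems~\ref{thm:nonlin} and~\ref{thm:lin}}\label{sec:proof}

Each of the four inequalities in \eqref{eq:nonlin} and \eqref{eq:lin} compares $e(f)$ with $N[u_f^P]$ for all $f$. Here $P=\AR_0$ in $\Omega\setminus C$, and the remaining values are read off from the definitions:
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|ccc}
 & & P\text{ in }C & N\text{ in }C & N\text{ in }\Omega\setminus C\\ \hline
\text{upper test, } e(f)\leq N[u_f^P] & \text{nonlinear} & \alpha I & \alpha I & \AR_0\\
 & \text{linearized} & \AR_0 & \frac{\beta^2}{\alpha}I & \AR_0\\ \hline
\text{lower test, } e(f)\geq N[u_f^P] & \text{nonlinear} & \gamma I & 2P-\gamma I & 2\AR_0-\widehat A_0\\
 & \text{linearized} & \AR_0 & 2P-\gamma I & 2\AR_0-\widehat A_0
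\end{array}
\end{equation*}

\subsection*{Part (1)}
By \eqref{eq:sandwich}, it is enough that $PR^{-1}P\leq N$ for the upper tests and $N\leq2P-\widehat A_D$ for the lower tests. Outside $C$ these are equalities, because $A_D=A_0$ there. In $C$ they follow from $PR^{-1}P\leq\alpha^{-1}P^2$ and $\widehat A_D\leq\gamma I$.

\subsection*{Part (2)}
Let $U$ be a corridor disjoint from $C$. In each case we find a field $Q$ to which Lemma~\ref{lem:sign} applies, although the test and \eqref{eq:sandwich} would give $Q[u_f^P]\geq0$ for all $f$. Hence the test fails.

If $U$ is negative, consider an upper test and take $Q=N-2P+\widehat A_D$. In $U$ we have
\begin{equation*}
Q=\widehat A_D-\AR_0\leq-\Theta^- .
\end{equation*}

If $U$ is positive, consider a lower test and take $Q=PR^{-1}P-N$. At a point of $U$, let $\tau\geq0$ be the least eigenvalue of $R-P$. Then $\alpha I\leq P\leq P+\tau I\leq R\leq\beta I$, so
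\begin{equation*}
Q\leq P(P+\tau I)^{-1}P-P+\tfrac1\alpha\norm{\AI_0}_2^2I
=-\tau P(P+\tau I)^{-1}+\tfrac1\alpha\norm{\AI_0}_2^2I
\leq-\tfrac\alpha\beta\bigl(\tau-\tfrac{\beta}{\alpha^2}\norm{\AI_0}_2^2\bigr)I .
\end{equation*}
The last bracket is the least eigenvalue of $\Theta^+$.

In both cases $Q\leq0$ in $U$ and $Q<0$ in a ball in $U$, as required. Note that the values of $P$ and $N$ in $C$ played no role.

\subsection*{Part (3)}
Combine parts (1) and (2) with Proposition~\ref{prop:geo}. \qed

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:proofext}

If $D\subseteq C$, apply Lemma~\ref{lem:var} with $v=v_\infty$, and with $J=A_0\nabla v_0$ extended by zero to $C$. As $A_D=A_0$ outside $C$, this is exactly \eqref{eq:ext}.

For the converse, let $u=u_f^{A_0}$, and write $a(z)=(\chi_CA_0)[z]$. We claim that, with $K>0$ independent of $f$,
\begin{equation}\label{eq:extbounds}
\inner{f,\Lambda_\emptyset^Cf}\geq A_0[u]-Ka(u)\qquad\text{and}\qquad\inner{f,\Lambda_C^\emptyset f}\leq A_0[u]+(1+K)a(u).
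\end{equation}
Both bounds come from the following consequence of \eqref{eq:weak}:
\begin{equation}\label{eq:square}
2\re\inner{f,u+z}-A_0[u+z]=A_0[u]-A_0[z],\qquad z\in H^1(\Omega).
\end{equation}

For the first bound, subtract from $u$ its mean on each of the finitely many components of $C$. Poincar\'e's inequality and Sobolev extension then give $z$ with $\nabla z=-\nabla u$ in $C$ and $A_0[z]\leq Ka(u)$. By the Dirichlet principle for $v_\infty$, the left side of \eqref{eq:square} is at most $\inner{f,\Lambda_\emptyset^Cf}$.

For the second bound, extend $z=v_0-u$ from the Lipschitz domain $\Omega\setminus C$ to $\Omega$ in the same way, so that $a(z)\leq K(A_0[z]-a(z))$. Then \eqref{eq:square} gives
\begin{equation*}
\inner{f,\Lambda_C^\emptyset f}=A_0[u]-A_0[z]+a(u+z),
\end{equation*}
and $a(u+z)\leq(1+K)a(u)+(1+K^{-1})a(z)\leq(1+K)a(u)+A_0[z]$. This proves \eqref{eq:extbounds}.

Hence \eqref{eq:ext} implies an upper and a lower test as in Section~\ref{sec:proof}, with $P=A_0$ and with $N=A_0$ outside $C$. By the proof of part (2), no corridor is disjoint from $C$. Finally, all of Assumption~\ref{ass} holds: (i) with suitable constants, (iii) with $S=\Omega\setminus D^\bullet$, and (vi) by $M=\emptyset$ and Remark~\ref{rem}(b). Proposition~\ref{prop:geo} gives $D\subseteq C$. \qed

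\section{Proof of Proposition~\ref{prop:geo}}\label{sec:geo}

We use the Phragm\'en--Brouwer property of $\R^d$: \emph{if neither of two disjoint closed sets separates the points $x$ and $y$, then their union does not separate them.} It follows from the Mayer--Vietoris sequence of the two complements, since $H_1(\R^d)=0$. In particular, $\Omega\setminus C$ and $\Omega\setminus D^\bullet$ are connected, as was used above. Put $M'=\overline{M\setminus D^\bullet}$.

By (vi), choose a point of $\Gamma\cap\partial S$ outside $M$. Let $U_0$ be a connected relatively open neighbourhood of it in $\overline\Omega$ that misses $M\cup C\cup D^\bullet$, and pick $y\in U_0\cap S$. The set $\R^d\setminus(C\cup Z)$ is connected by (vi). It contains $y$, and by (ii) it contains an interior point of $D$. So it contains a point $x\in\partial D^\bullet$, and $x\notin M'$ because $x\notin Z$.

The set $(M'\setminus C)\cup(\R^d\setminus\Omega)$ is closed, since $\partial C\cap M=\emptyset$, and it is disjoint from $C$. It misses the connected set $S\cup\{x\}$, so it does not separate $x$ and $y$. Neither does $C$. Hence $x$ and $y$ lie in one component $G$ of $\Omega\setminus(C\cup M')$.

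Let $G_0$ be the component of $G\setminus D^\bullet$ containing $y$. The connected set $G\setminus Z$ contains $y\in G_0$ and $x\notin G_0$, so it contains a point $x'\in\partial G_0$. Then $x'\in\partial D^\bullet\setminus Z$, so $x'$ lies in a patch $V$. Choose an open ball $W\subset G$ around $x'$ with $W\cap D^\bullet\subseteq V$. By (iv), $W$ contains a patch. This patch lies in $V$, and it has the same sign as $V$ because $\Theta^++\Theta^-\leq0$. Since $\Theta^\pm=0$ in $U_0$ and in $G\setminus D^\bullet$, the set $U_0\cup G_0\cup W$ is a corridor disjoint from $C$. \qed

\medskip
We finish by verifying Remark~\ref{rem}(b). There the closed set $Z$ is nowhere dense in $\partial D^\bullet$ by (iv). In a graph neighbourhood $W$, the two sides of the graph are connected, and they are joined through any point of the graph outside $Z$. Thus every point of $\R^d$ has arbitrarily small neighbourhoods $W$ in which $W\setminus Z$ is connected and dense. If $G\setminus Z$ split into two disjoint non-empty open sets, their closures in $G$ would therefore be disjoint and cover $G$. This is impossible for connected $G$.

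\appendix
\section{Why non-degeneracy is needed}\label{app}

In both examples $\Omega$ is a ball, $\Gamma=\partial\Omega$, $D$ is a closed ball, and
\begin{equation*}
A_0=(1+\I b\chi_\Sigma)I,\qquad A_D=A_0+\epsilon\chi_DI,
\end{equation*}
where $b,\epsilon>0$ and $\Sigma\cap D=\emptyset$. We will see that (iii) holds. The other parts of \cite[assumption~3.2]{GJZ26} are clear, since in $D$ we have $\AI_0=0$ and $\AR_D-\AR_0=\epsilon I$. For $C=\emptyset\in\mathcal A$, both \eqref{eq:nonlin} and \eqref{eq:lin} read
\begin{equation}\label{eq:counter}
\int_\Omega\abs{\nabla u}^2\,\di x-b^2\int_\Sigma\abs{\nabla u}^2\,\di x\leq e(f)\leq\int_\Omega\abs{\nabla u}^2\,\di x,\qquad u=u_f^I .
\end{equation}
The right inequality follows from \eqref{eq:sandwich}. We arrange that the left one holds too, although $D\not\subseteq C$. The test \eqref{eq:lin} then holds for every $C$, since enlarging $C$ only weakens it.

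\begin{example}[$M$ accumulates at $\Gamma$]
We use a dominating set in the sense of Luecking \cite{Lue81}. Decompose $\Omega$ into closed Whitney cubes $T_j$, so that the concentric cubes $\frac98T_j$ lie in $\Omega$ and have bounded overlap \cite[chapter~VI, section~1]{Ste70}. Let $\Sigma=\bigcup_j(1-\delta)T_j$. The mean value inequality for the subharmonic function $\abs{\nabla u}^2$ gives
\begin{equation*}
\int_{\Omega\setminus\Sigma}\abs{\nabla u}^2\,\di x\leq K\delta\sum_j\int_{\frac98T_j}\abs{\nabla u}^2\,\di x\leq\frac12\int_\Omega\abs{\nabla u}^2\,\di x
\end{equation*}
for a small $\delta$ independent of $u$. For $b=2$ the left side of \eqref{eq:counter} is thus non-positive, while $e(f)\geq0$. Let $D$ be any closed ball in $\Omega\setminus\Sigma$. Then $S=\Omega\setminus(\Sigma\cup D)$ is connected and $\partial S\supseteq\partial D\cup\Gamma$, so (iii) holds. Here $Z=\emptyset$, but $\Gamma\subseteq M$.
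\end{example}

\begin{example}[$M$ accumulates at $\partial D$]
Let $B_r$ be the open ball of radius $r$ around the origin in $\R^3$. Take $\Omega=B_3$, $D=\overline{B_1}$ and $b=1$. For a dense sequence $(\theta_k)$ in the unit sphere, let
\begin{equation*}
\ell_k=\{r\theta_k\mid1+\tfrac1k\leq r\leq\tfrac52\}.
\end{equation*}
Put $m=\norm{\nabla u}_{L^2(D)}$. Let $\tilde u$ be $u$ minus its mean in $D$, extended to $\Omega\setminus D$ by $\tilde u(x)=\tilde u(x/\abs{x}^2)$. Then $\norm{\tilde u}_{H^1(\Omega)}\leq Km$, and $\abs{\tilde u}\leq K_km$ in the shell $1+\frac1{2k}<\abs{x}<3$, with constants independent of $u$.

Segments in $\R^3$ have zero capacity. So there is a smooth $\phi_k$ with compact support in this shell and values in $[0,1]$, equal to $1$ on a connected open neighbourhood $O_k$ of $\ell_k$, with $\norm{\nabla\phi_k}_{L^2}\leq2^{-k}/K_k$. Let $\phi_0\in C_c^\infty(B_2)$ take values in $[0,1]$ and equal $1$ on $D$. Define
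\begin{equation*}
\Sigma=B_2\setminus\Bigl(D\cup\bigcup_kO_k\Bigr)\qquad\text{and}\qquad\zeta=\tilde u\,\phi_0\prod_{k\geq1}(1-\phi_k).
\end{equation*}
The component $S$ containing $\Omega\setminus\overline{B_2}$ contains every $O_k$. Hence (iii) holds, and so does the first half of (vi).

The partial products are bounded in $H_0^1(B_2)$, so $\zeta\in H_0^1(B_2)$ and $\norm{\nabla\zeta}_{L^2}\leq K'm$. Moreover, $\nabla\zeta=\nabla u$ in $D$ and $\nabla\zeta=0$ outside $D\cup\Sigma$. As $(\nabla u,\nabla\zeta)=0$, it follows that $\int_\Sigma\nabla u\cdot\overline{\nabla\zeta}\,\di x=-m^2$. Now $\widehat A_D=(1+\chi_\Sigma+\epsilon\chi_D)I$, and Lemma~\ref{lem:var} with $v=u+t\zeta$ yields
\begin{equation*}
e(f)\geq\int_\Omega\abs{\nabla u}^2\,\di x-\int_\Sigma\abs{\nabla u}^2\,\di x+\bigl(2t-2(K't)^2-\epsilon(1+t)^2\bigr)m^2 .
\end{equation*}
Choosing first $t>0$ and then $\epsilon>0$ small proves \eqref{eq:counter}.
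\end{example}

\begin{thebibliography}{99}

\bibitem{CDGH20}
V.~Candiani, J.~Dard\'e, H.~Garde, and N.~Hyv\"onen.
Monotonicity-based reconstruction of extreme inclusions in electrical impedance tomography.
\emph{SIAM J. Math. Anal.}, 52:6234--6259, 2020.

\bibitem{CG94}
A.~V. Cherkaev and L.~V. Gibiansky.
Variational principles for complex conductivity, viscoelasticity, and similar problems in media with complex moduli.
\emph{J. Math. Phys.}, 35:127--145, 1994.

\bibitem{GJZ25}
H.~Garde, D.~Johansson, and T.~Zacharopoulos.
Direct reconstruction of anisotropic self-adjoint inclusions in the Calder\'on problem.
arXiv:2509.10994, 2025.

\bibitem{GJZ26}
H.~Garde, D.~Johansson, and T.~Zacharopoulos.
Reconstruction of non-self-adjoint anisotropic and complex inclusions in the Calder\'on problem.
arXiv:2605.05021, 2026.

\bibitem{Geb08}
B.~Gebauer.
Localized potentials in electrical impedance tomography.
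\emph{Inverse Probl. Imaging}, 2:251--269, 2008.

\bibitem{HPS19}
B.~Harrach, V.~Pohjola, and M.~Salo.
Monotonicity and local uniqueness for the Helmholtz equation.
\emph{Anal. PDE}, 12:1741--1771, 2019.

\bibitem{HU13}
B.~Harrach and M.~Ullrich.
Monotonicity-based shape reconstruction in electrical impedance tomography.
\emph{SIAM J. Math. Anal.}, 45:3382--3403, 2013.

\bibitem{Lax56}
P.~D. Lax.
A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations.
\emph{Comm. Pure Appl. Math.}, 9:747--766, 1956.

\bibitem{Lue81}
D.~H. Luecking.
Inequalities on Bergman spaces.
\emph{Illinois J. Math.}, 25:1--11, 1981.

\bibitem{Mal56}
B.~Malgrange.
Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution.
\emph{Ann. Inst. Fourier}, 6:271--355, 1956.

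\bibitem{Ste70}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions}.
Princeton University Press, 1970.

\bibitem{TR02}
A.~Tamburrino and G.~Rubinacci.
A new non-iterative inversion method for electrical resistance tomography.
\emph{Inverse Problems}, 18:1809--1829, 2002.

\end{thebibliography}

\end{document}
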